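\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\Cube}{\textsc{Cube}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Near-Independence for the Cube Method,\\ and Asymptotic Normality in Balanced Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cube method is a standard way to draw a random sample that has prescribed inclusion probabilities and satisfies $m$ linear balancing equations. Inference from such a sample usually treats it as an independent sample conditioned on the equations. How far is this justified? We study the usual implementation, which scans the $n$ units in random order. We extend the random-order analysis of dependent rounding by Byrka, Pensyl, Rybicki, Srinivasan and Trinh from one constraint with comparable weights to $m$ constraints with arbitrary coefficients. This proves, for that implementation, the Poisson approximation conjecture of Davezies, Hollard and Vergara Merino. For bounded i.i.d.\ covariates, \emph{every} set of $t$ units is within total variation distance $O(t^2/n)$ of independent. The sample as a whole behaves differently: on an explicit bounded population, the Horvitz--Thompson estimator is \emph{not} asymptotically normal, and the Deville--Till\'e variance approximation is too small. Finally, we show that restarting the scan periodically restores normality for all bounded outcomes with nondegenerate variance.
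\end{abstract}

\section{Introduction and High-Level Details}
We consider two questions about balanced sampling. The first is local: are the decisions about a few given units nearly independent? The second is global: is the resulting estimator asymptotically normal? For the usual implementation of the cube method, we answer the first positively and the second negatively, and we then modify the method so that it is asymptotically normal. Section~\ref{sec:i-cube} introduces the method, and Sections~\ref{sec:i-local} and~\ref{sec:i-global} describe the results.

\subsection{The cube method}\label{sec:i-cube}
Designers of surveys and experiments often know some covariates of every unit in advance. They want the sample to reproduce the population totals of these covariates.

\begin{definition}\label{def:pop}
\textbf{(Population)} A population consists of units $i\in[n]=\{1,\dots,n\}$, each with an inclusion probability $\pi_i\in(0,1)$, a covariate vector $a_i\in\R^m$, and an outcome $y_i\in\R$. A sample is a random vector $X\in\{0,1\}^n$, drawn without knowledge of the outcomes. Its error is
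\[ T=\sum_i y_i(X_i-\pi_i). \]
\end{definition}

Here $a_i$ and $y_i$ stand for the raw quantities divided by $\pi_i$, so $T$ is the error of the Horvitz--Thompson estimator. Exact balance, $\sum_i X_ia_i=\sum_i\pi_ia_i$, may be infeasible. One therefore asks for:
\begin{description}
\item[(A1)] \emph{marginals:} $\E[X_i]=\pi_i$ for all $i$;
\item[(A2)] \emph{balance:} $X$ differs in at most $m$ coordinates from a vector $x\in[0,1]^n$ with $\sum_i x_ia_i=\sum_i\pi_ia_i$.
\end{description}

The case $m=1$, $a_i=1$ fixes the sample size. It is handled by the pivotal method of Deville and Till\'e \cite{DT98}, known in computer science as dependent rounding \cite{Sri01}. Deville and Till\'e \cite{DT04} then introduced the cube method for general $m$. It is a martingale that starts at $\pi$ and moves in the kernel of the balancing equations. Chauvet and Till\'e \cite{CT06} made it run in time linear in $n$ by scanning the units and keeping only a small \emph{window} of fractional ones. In discrepancy theory, the underlying linear algebra goes back to \cite{BF81,BG81}. We study this fast version with a uniformly random scanning order.

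\subsection{Near-independence of small sets of units}\label{sec:i-local}
Joint inclusion probabilities have no known closed form under the cube method. Deville and Till\'e \cite{DT05} proposed to approximate the design by Poisson (that is, independent) sampling conditioned on balance. Davezies, Hollard and Vergara Merino \cite{DHV24} brought the method to randomized experiments. To derive the limiting distribution of their estimators, they conjectured the following, which we restate in our notation.

\begin{conjecture}\label{conj}
\textbf{(Poisson approximation \cite{DHV24})} Let the pairs $(a_i,\pi_i)$ be i.i.d., with $\E\|a_i\|^2<\infty$ and $\pi_i\in[\alpha,1-\alpha]$ for a constant $\alpha>0$. Then for every fixed $t\ge1$, almost surely,
\[ \max_{I\subseteq[n],\,|I|=t}\ \Big|\E\Big[\prod_{i\in I}(X_i-\pi_i)\ \Big|\ (a_i,\pi_i)_{i\le n}\Big]\Big|\longrightarrow0\qquad(n\to\infty). \]
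\end{conjecture}

The implementation matters here. If $a_i=1$ and $\pi_i=1/2$ for all $i$, and the units are scanned in the order $1,\dots,n$, then $X_1+X_2=1$ always. So some randomization of the order is needed. We also assume, as usual, that redundant equations have been deleted, so that the support of $a_i$ spans $\R^m$.

The closest earlier result is by Byrka, Pensyl, Rybicki, Srinivasan and Trinh \cite{BPRST}, and we build on its main idea. They treat $m=1$ with positive weights $a_i$ that lie within a factor $2$ of each other. They show that a variable is fixed soon after it is first touched, that a random order keeps a few given variables far apart, and that variables which are never rounded together behave independently. Their error is multiplicative, of order $t^2/(n\alpha^3)$. Harris, Pensyl, Srinivasan and Trinh \cite{HPST22} obtain near-independence under several knapsack constraints with a different algorithm. It leaves many more than $m$ variables fractional, and so does not meet (A2).

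\smallskip\noindent\textbf{Our results for small sets.} For $I\subseteq[n]$, let $\dep(I)$ be the total variation distance between the law of $(X_i)_{i\in I}$ and that of independent bits with the same means. Theorem~\ref{thm:main} shows that, for every set $I$ of $t$ units,
\[ \dep(I)\le\frac{K(t-1)}{n}\sum_{i\in I}\max\{1,\|a_i\|_1^2\}. \]
The constant $K$ depends only on $m$, $\alpha$, and a measure of how well the covariates span $\R^m$. Conjecture~\ref{conj} follows (Corollary~\ref{cor:conj}). For bounded covariates we also get $|\Pr[X_i=X_j=1]-\pi_i\pi_j|=O(1/n)$, a standard regularity condition in survey asymptotics \cite{BO00}. The constant $K$ is exponential in $m$. Section~\ref{sec:limits} shows that this cannot be avoided, and that near-independence can fail once $\|a_i\|^2$ is of order $n$.

The new difficulty is to show that a unit leaves the window quickly. In \cite{BPRST}, a case analysis of two consecutive steps does this. With several equations, the kernel direction may avoid a given unit altogether, and an ill-conditioned window may make the steps arbitrarily short. We avoid analyzing single steps. Instead, we identify $m$ consecutive arrivals for which the balancing equations become a triangular system. This system forces the unit to move, whatever the coin flips are.

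\subsection{Normality of the estimator}\label{sec:i-global}
Confidence intervals under the cube method rest on two global approximations. One is that $T$ is normal. The other, due to \cite{DT05}, is that to leading order
\begin{equation}\label{eq:DT}
\Var(T)\approx\min_{\beta\in\R^m}\sum_i\pi_i(1-\pi_i)\big(y_i-\langle\beta,a_i\rangle\big)^2 .
\end{equation}
H\'ajek \cite{Haj64} proved both for Poisson sampling conditioned on the sample size. Normality is also known, under regularity conditions, for the pivotal method with a fixed order \cite{CL21}, and for the Gram--Schmidt walk design \cite{HSSZ24,CDG23}, which balances only approximately. For the cube method, the normality result of \cite{DHV24} assumes Conjecture~\ref{conj} and a linear model for the outcomes. To our knowledge, it was open whether normality holds without such a model.

\smallskip\noindent\textbf{Our results for the estimator.} It does not. Theorem~\ref{thm:mix} gives a population with $m=1$, $y_i\in\{0,1\}$ and $\pi_i\in[1/6,5/6]$, for which $T/\sqrt n$ converges to a nontrivial mixture of normal laws. Its variance exceeds (\ref{eq:DT}) by a factor tending to $58/55$. The cause is the position of just two units in the random order.

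The remedy is to scan blocks of units separately and then balance the leftovers. Theorem~\ref{thm:block} shows that this keeps (A1) and (A2), and makes $T$ asymptotically normal whenever the outcomes are bounded and $\Var(T)=\Omega(n)$. It assumes nothing about the values of $a_i$ or $\pi_i$.

\subsection{Perspective}
The window has two kinds of memory. It forgets \emph{which units} it held after a bounded expected time, and this makes small sets nearly independent. It may never forget the \emph{fractional values} that those units left behind, and this can break normality. Restarting erases the second kind of memory at negligible cost.

\section{The cube method is nearly independent on small sets}\label{sec:local}
Throughout this section the population is fixed, and all randomness comes from the algorithm. We describe the algorithm, list the four properties that the analysis needs, and then work toward Theorem~\ref{thm:main}.

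\subsection{The {\sc Step} subroutine}
Let $x\in[0,1]^n$, and let $u\ne0$ be supported on fractional coordinates of $x$. Let $\lambda^+,\lambda^->0$ be the largest numbers for which $x+\lambda^+u$ and $x-\lambda^-u$ lie in $[0,1]^n$. Then $\textsc{Step}(x,u)$ returns $x+\lambda^+u$ with probability $\lambda^-/(\lambda^++\lambda^-)$, and $x-\lambda^-u$ otherwise. The output has mean $x$, and at least one coordinate in the support of $u$ becomes integral.

\subsection{Main algorithm: {\sc Cube}}
\begin{algorithm}[h]
\caption{$\Cube(\pi,a)$}
\begin{algorithmic}[1]
\STATE $x\gets\pi$, $W\gets\emptyset$. Let $\sigma$ be a uniformly random permutation of $[n]$.
\FOR{$s=1,\dots,n$}
\STATE Add $\sigma(s)$ to $W$.
\IF{some $u\neq0$ supported on $W$ has $\sum_iu_ia_i=0$}
\STATE $x\gets\textsc{Step}(x,u)$. Remove from $W$ every unit with $x_i\in\{0,1\}$.
\ENDIF
\ENDFOR
\STATE (\emph{Landing}) Round $x$ to $X\in\{0,1\}^n$ by any rule whose conditional mean is $x$.
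\end{algorithmic}
\end{algorithm}

We say that $\sigma(s)$ \emph{arrives} in round $s$. Let $x^s$ be the vector after round $s$, with $x^0=\pi$. Let $W_s$, the \emph{window}, be the set of units that have arrived and are still fractional.

\begin{lemma}\label{lem:B}
The algorithm has the following properties.
\begin{description}
\item[(B1)] Round $s$ changes only coordinates in $W_{s-1}\cup\{\sigma(s)\}$, by a rule that does not depend on the order of the later arrivals.
\item[(B2)] Given $\sigma$, the sequence $x^0,\dots,x^n,X$ is a martingale in $[0,1]^n$.
\item[(B3)] $\sum_ix^s_ia_i=\sum_i\pi_ia_i$ for all $s\le n$.
\item[(B4)] $|W_s|\le m$ for all $s\le n$.
\end{description}
\end{lemma}
\begin{proof}
The first three are immediate. For (B4), we show by induction that the vectors $a_i$, $i\in W_s$, are linearly independent. After an arrival, they have at most one linear dependency $u$, up to scaling. If there is one, then \textsc{Step} removes a unit in its support.
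\end{proof}

By (B2), an integral coordinate never changes again. Hence the landing changes only $W_n$, and (A1) and (A2) hold. The implementation of \cite{CT06} waits for $m+1$ fractional units before it moves, and it also satisfies (B1)--(B4). \emph{Apart from Claim~\ref{cl:dim}, this section uses only these four properties and the randomness of $\sigma$.}

\begin{lemma}\label{lem:var}
For $z=x^n$ or $z=X$, and any $y\in\R^n$,
\[ \E\Big[\Big(\sum_iy_i(z_i-\pi_i)\Big)^2\ \Big|\ \sigma\Big]\le(m+1)\sum_iy_i^2\,\pi_i(1-\pi_i). \]
\end{lemma}
\begin{proof}
An increment $\delta$ of the martingale has at most $m+1$ nonzero coordinates, so $\langle y,\delta\rangle^2\le(m+1)\sum_iy_i^2\delta_i^2$. Sum over the increments and use their orthogonality. The squared increments of coordinate $i$ have expected sum at most $\pi_i(1-\pi_i)$.
\end{proof}

\subsection{Limited dependence}
Two units \emph{meet} if one of them arrives while the other is in the window. We show in turn that dependence requires a meeting, that a meeting requires a long stay in the window, and that long stays are unlikely.

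\subsubsection{Units that do not meet are independent}
\begin{lemma}\label{lem:meet}
For every $I\subseteq[n]$, we have $\dep(I)\le\Pr[\text{two units of $I$ meet}]$.
\end{lemma}
\begin{proof}
Fix $\mathcal E\subseteq\{0,1\}^I$. Let $f(x)\in[0,1]$ be the probability of $\mathcal E$ for independent bits with means $(x_i)_{i\in I}$. Then $f$ is affine in each coordinate, and $\E[f(X)]=\Pr[(X_i)_{i\in I}\in\mathcal E]$.

Let $\tau$ be the first round $s$ in which $W_{s-1}\cup\{\sigma(s)\}$ contains two units of $I$, and let $\tau=\infty$ if there is none. Given $\sigma$, whether $\tau=s$ is known before round $s$. Each round before $\tau$ changes at most one coordinate of $I$. If $\tau=\infty$, the same holds for the landing. By (B2), each of these changes preserves $f$ in conditional expectation.

Thus, if $M=f(x^{\tau-1})$ for $\tau<\infty$ and $M=f(X)$ for $\tau=\infty$, then $\E[M]=f(\pi)$. Therefore $|\E[f(X)]-f(\pi)|\le\E|f(X)-M|\le\Pr[\tau<\infty]$.
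\end{proof}

\subsubsection{Meetings require long stays}
Let $S_i$ be the number of $s\in\{1,\dots,n-1\}$ with $i\in W_s$.

\begin{lemma}\label{lem:stay}
For $i\ne j$, the probability that $j$ arrives while $i$ is in the window is $\frac1n\E[S_i\mid\sigma(n)=j]$.
\end{lemma}
\begin{proof}
The probability equals $\frac1n\sum_{s=1}^{n-1}\Pr[i\in W_s\mid\sigma(s+1)=j]$. Whether we condition on $\sigma(s+1)=j$ or on $\sigma(n)=j$, the first $s$ arrivals form a uniformly random sequence of distinct units other than $j$. By (B1), $W_s$ has the same law in both cases.
\end{proof}

\subsubsection{A good run of arrivals forces a unit to move}
If only two units have a nonzero value of some covariate, the corresponding equation ties them together. The next condition excludes this. Note that (B1)--(B4) are unaffected by an invertible linear map of the covariates.

\begin{definition}\label{def:anchor}
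\textbf{(Anchored population)} A population is $\rho$-anchored if, after an invertible linear map of $\R^m$, each of the sets
\[ G_g=\{i:\|a_i-e_g\|_1\le1/2\},\qquad g=1,\dots,m, \]
has at least $\rho n$ units. Here $e_1,\dots,e_m$ is the standard basis. In these coordinates, put $A_i=\max\{1,\|a_i\|_1\}$.
\end{definition}

From now until Theorem~\ref{thm:main}, assume that the population is $\rho$-anchored and that $\pi_l\in[\alpha,1-\alpha]$ for all units $l$. Fix a unit $i$.

Suppose $i\in W_{s-1}$. By (B4), the window contains at most $m-1$ other units. So there is a vector $w^s$ with $\|w^s\|_\infty=1$ that is orthogonal to $a_l$ for all $l\in W_{s-1}\setminus\{i\}$. Choose one by a fixed rule, together with a coordinate $g(s)$ at which $|w^s_{g(s)}|=1$. If $i\notin W_{s-1}$, put $g(s)=1$. Call round $s$ \emph{favorable} if $\sigma(s)\in G_{g(s)}$.

\begin{lemma}\label{lem:force}
Suppose that $i\in W_s$ and that rounds $s+1,\dots,s+m$ are favorable. Then either $i\notin W_{s+m}$, or
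\[ \sum_{r=1}^m\big(x_i^{s+r}-x_i^{s+r-1}\big)^2\ \ge\ \eta:=\frac{4\alpha^2}{m\,16^mA_i^2}. \]
\end{lemma}
\begin{proof}
Assume $i\in W_{s+m}$. Put
\[ l_r=\sigma(s+r),\qquad \Delta_r=x^{s+m}_{l_r}-\pi_{l_r},\qquad D=\sum_{r=1}^m\big|x_i^{s+r}-x_i^{s+r-1}\big|. \]
Fix $r\in[m]$, and write $w=w^{s+r}$. The vectors $x^{s+r-1}$ and $x^{s+m}$ differ only on $W_{s+r-1}\cup\{l_r,\dots,l_m\}$. Subtract the equations (B3) for these two vectors, and take the inner product with $w$. The terms of $W_{s+r-1}\setminus\{i\}$ vanish, leaving
\[ \langle w,a_i\rangle\big(x_i^{s+m}-x_i^{s+r-1}\big)+\sum_{q=r}^m\langle w,a_{l_q}\rangle\,\Delta_q=0. \]
We have $|\langle w,a_i\rangle|\le A_i$. Since the rounds are favorable, $|\langle w,a_{l_r}\rangle|\ge1/2$, and $|\langle w,a_{l_q}\rangle|\le3/2$ for all $q$. Hence
\[ |\Delta_r|\le2A_iD+3\sum_{q>r}|\Delta_q|. \]
Backward induction on $r$ gives $|\Delta_r|\le2A_iD\cdot4^{m-r}$.

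By (B4), the $m+1$ units $i,l_1,\dots,l_m$ cannot all lie in $W_{s+m}$. So some $l_r$ has become integral, and it has $|\Delta_r|\ge\alpha$. Thus $D\ge2\alpha/(4^mA_i)$. By Cauchy--Schwarz, the sum in the statement is at least $D^2/m\ge\eta$.
\end{proof}

\subsubsection{Stays are short}
\begin{lemma}\label{lem:short}
Let $K=m^2(64/\rho)^m/\alpha^2$. For every $j\ne i$, we have $\E[S_i\mid\sigma(n)=j]\le KA_i^2$.
\end{lemma}
\begin{proof}
If $\rho n<4$, then $S_i\le n\le K$. So assume $\rho n\ge4$, and condition throughout on $\sigma(n)=j$. Let $\F_s$ be the history of the first $s$ rounds. By (B1), given $\F_s$, the $k=n-1-s$ remaining units other than $j$ arrive in uniformly random order. Call time $s$ \emph{good} if $k\ge4m/\rho$ and every $G_g$ contains at least $\rho k/2$ of these $k$ units. This is determined by $\F_s$.

\emph{Few times are bad.} Each $G_g$ contains at least a fraction $(\rho n-1)/(n-1)\ge3\rho/4$ of the units other than $j$. Its expected count among the $k$ remaining units is thus some $\mu\ge3\rho k/4$. The Chernoff bound holds for sampling without replacement \cite{Hoe63}, so the count falls below $\rho k/2\le2\mu/3$ with probability at most $e^{-\mu/18}\le e^{-\rho k/24}$. The expected number of bad times is therefore at most
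\[ \frac{4m}{\rho}+1+m\sum_{k\ge1}e^{-\rho k/24}\le\frac{29m}{\rho}. \]

\emph{Good times give progress.} Let $s$ be good. In each of the next $m$ rounds, every $G_g$ still has at least $\rho k/2-m\ge\rho k/4$ members among at most $k$ candidates. Since $g(s+r)$ is determined by $\F_{s+r-1}$, all $m$ rounds are favorable with conditional probability at least $(\rho/4)^m$. Define
\[ Z_s=\mathbf 1[i\in W_{s-1}\setminus W_s]+\big(x_i^s-x_i^{s-1}\big)^2/\eta. \]
By Lemma~\ref{lem:force}, whenever $s$ is good and $i\in W_s$,
\[ \E[Z_{s+1}+\dots+Z_{s+m}\mid\F_s]\ge(\rho/4)^m. \]
On the other hand, $i$ leaves the window at most once, and by (B2) its squared increments have expected sum at most $1/4$. Hence $\sum_s\E[Z_s]\le1+1/(4\eta)$. Summing the last display over $s$ counts each $Z_s$ at most $m$ times. So the expected number of good times with $i\in W_s$ is at most $m(4/\rho)^m(1+1/(4\eta))$.

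Finally, $29m/\rho\le8m(4/\rho)^m$, and $1/(4\eta)=m16^mA_i^2/(16\alpha^2)\ge4$. Adding the two counts gives
\[ \E[S_i\mid\sigma(n)=j]\le m\Big(\frac4\rho\Big)^m\Big(9+\frac1{4\eta}\Big)\le m\Big(\frac4\rho\Big)^m\cdot\frac{13}{4}\cdot\frac{m16^mA_i^2}{16\alpha^2}\le KA_i^2. \qedhere \]
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Suppose the population is $\rho$-anchored and $\pi_i\in[\alpha,1-\alpha]$ for all $i$. Run any algorithm satisfying (B1)--(B4) with a uniformly random order. Then for every set $I$ of $t$ units,
\[ \dep(I)\le\frac{K(t-1)}{n}\sum_{i\in I}A_i^2,\qquad\text{where } K=\frac{m^2(64/\rho)^m}{\alpha^2}. \]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:meet}, and take a union bound over ordered pairs $(i,j)$ in $I$. By Lemmas~\ref{lem:stay} and~\ref{lem:short}, each pair contributes at most $KA_i^2/n$.
\end{proof}

\begin{corollary}\label{cor:conj}
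Conjecture~\ref{conj} holds for every such algorithm. If moreover the covariates are bounded, then almost surely $\max_{|I|=t}\dep(I)=O(t^2/n)$, uniformly in $t$.
\end{corollary}
\begin{proof}
Choose $m$ linearly independent points in the support of $a_i$, and map them linearly to $e_1,\dots,e_m$. For some $\rho>0$, the $\ell_1$-ball of radius $1/2$ around each $e_g$ has probability at least $2\rho$. By the strong law of large numbers, almost surely the population is $\rho$-anchored for all large $n$.

Theorem~\ref{thm:main} now gives $\dep(I)\le Kt^2\max_{i\le n}A_i^2/n$, which proves the second statement. In general, $\E[A_i^2]<\infty$ and the Borel--Cantelli lemma give $\max_{i\le n}A_i^2=o(n)$ almost surely. Finally, $\prod_{i\in I}(X_i-\pi_i)$ lies in $[-1,1]$ and has mean zero under independence. So its expectation is at most $2\dep(I)$ in absolute value.
\end{proof}

\subsection{Limits and special cases}\label{sec:limits}
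The rate $1/n$ is optimal for any design of fixed sample size. Indeed, in such a design the covariances of $X_i$ with the other $n-1$ indicators sum to $-\pi_i(1-\pi_i)$. The next two claims concern the other parameters of Theorem~\ref{thm:main}. They are proved in Appendix~\ref{app:limits}.

\begin{claim}\label{cl:heavy}
For $n\ge4$, there is a $\frac12$-anchored population with $m=1$ and $\pi\equiv1/2$, in which two units have $A_i^2=A_j^2=4n$ and $\dep(\{i,j\})>1/7$.
\end{claim}

\begin{claim}\label{cl:dim}
Let $m\ge2$, let $N\ge 2$ be even, and let $n=mN+2$. There is a $\frac1{2m}$-anchored population with $a_i\in\{0,1\}^m$ and $\pi\equiv1/2$, in which two units have $\dep(\{i,j\})\ge1/2-n^22^{-m}$ under \Cube.
\end{claim}

Taking $n$ of order $2^{m/2}$ shows that $K$ must be exponential in $m$. If we only ask about \emph{most} sets, then the dependence on $m$ is linear, and no assumptions are needed.

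\begin{theorem}\label{thm:avg}
For every population, the average of $\dep(I)$ over all sets $I$ of size $t$ is at most $mt(t-1)/(n-1)$.
\end{theorem}
\begin{proof}
Each arrival finds at most $m$ units in the window, so at most $mn$ pairs meet. A uniformly random $I$ contains a given pair with probability $t(t-1)/(n(n-1))$. Now apply Lemma~\ref{lem:meet}.
\end{proof}

\section{Asymptotic normality}\label{sec:global}
We use the following form of the martingale central limit theorem \cite[Corollary~3.1]{HH80}. For each $n$, consider a martingale that starts at $0$ and has $n$ increments, each bounded by $1$. Let $Q_n$ be the sum of their conditional variances. If $Q_n/n$ tends in probability to a constant $v>0$, then the final value divided by $\sqrt n$ tends in law to the normal law with mean $0$ and variance $v$.

\subsection{A population with a non-normal limit}
Let $n=2N+2$, $m=1$, and $a_i=1$ for all $i$. There are $N$ \emph{ordinary} units with $(\pi_i,y_i)=(1/3,1)$ and $N$ with $(\pi_i,y_i)=(2/3,0)$. There are also two \emph{exceptional} units, with $(\pi_i,y_i)=(1/6,0)$ and $(5/6,0)$. Since $\sum_i\pi_i$ is an integer, the landing has nothing to do.

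The window holds at most one unit. Its \emph{state} is the value $c$ of that unit together with its outcome, and we put $c=0$ if the window is empty. Modulo $1$, the value $c$ is the sum of the probabilities that have arrived so far. Between the two exceptional arrivals, $c$ therefore lies in $C_1=\{1/6,1/2,5/6\}$. At all other times it lies in $C_0=\{0,1/3,2/3\}$.

Suppose a unit with probability $p$ arrives in a state with $c>0$. From the definition of \textsc{Step}, the amount moved between the two units has mean zero and variance
\begin{equation}\label{eq:nu}
\nu(c,p)=\begin{cases}cp&\text{if }c+p\le1,\\(1-c)(1-p)&\text{if }c+p>1.\end{cases}
\end{equation}
If $c+p=1$, the window empties. Otherwise exactly one unit stays, and it is the old one with probability
\begin{equation}\label{eq:keep}
\frac{c}{c+p}\quad\text{if }c+p<1,\qquad\qquad\frac{1-c}{2-c-p}\quad\text{if }c+p>1.
\end{equation}
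The \emph{variance of the round} is the conditional variance of its contribution to $T$. It equals $\nu(c,p)$ if the two outcomes differ, and $0$ if they agree or if $c=0$.

\begin{claim}\label{cl:chain}
Suppose the arrivals are independent, and each is one of the two ordinary kinds with probability $1/2$. For $b\in\{0,1\}$, the states with $c\in C_b$ form a Markov chain with a unique stationary law. Under this law, the mean variance of a round is $v_b$, where
\[ v_0=\frac{8}{135},\qquad v_1=\frac{17}{297}. \]
\end{claim}
This is a finite calculation, given in Appendix~\ref{app:chain}.

\begin{theorem}\label{thm:mix}
For this population, $T/\sqrt n$ tends in law to $\sqrt V\,Z$, where $V=(1-U)v_0+Uv_1$, the variable $U$ has density $2(1-u)$ on $[0,1]$, and $Z$ is an independent standard normal. This law is not normal. Moreover $\Var(T)/n\to29/495$, while the right side of (\ref{eq:DT}) is $(1/18+o(1))\,n$.
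\end{theorem}
\begin{proof}
Condition on the rounds $s_1<s_2$ in which the exceptional units arrive, and put $u_n=(s_2-s_1)/n$. Let $Q_n$ be the sum of the variances of all rounds. We first show that, uniformly in $s_1$ and $s_2$,
\begin{equation}\label{eq:lln}
Q_n/n-\big((1-u_n)v_0+u_nv_1\big)\to0\quad\text{in probability.}
\end{equation}

Suppose for a moment that the kinds of the $2N$ ordinary arrivals are independent and fair. The exceptional rounds split the scan into three stretches. On each stretch, the pairs (state, next kind) form a finite Markov chain with a unique stationary law, by Claim~\ref{cl:chain}. Let $P$ be its transition matrix, and let $\varphi$ be the variance of a round. By uniqueness, the equation $h-Ph=\varphi-v_b$ has a solution $h$. So the sum of $\varphi-v_b$ over the stretch differs by $O(1)$ from a martingale with bounded increments. By Azuma's inequality, for each fixed $\epsilon>0$, the left side of (\ref{eq:lln}) exceeds $\epsilon$ in absolute value with probability $e^{-\Omega(n)}$.

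The true order is obtained by conditioning on exactly $N$ arrivals of each kind. That event has probability $\Omega(n^{-1/2})$, so (\ref{eq:lln}) follows.

Fix a real $\theta$. Along any sequence of positions with $u_n\to u$, the martingale central limit theorem gives
\[ \E\big[e^{\mathrm i\theta T/\sqrt n}\mid s_1,s_2\big]\to\exp\big(-\theta^2((1-u)v_0+uv_1)/2\big). \]
Every sequence of positions has a subsequence along which $u_n$ converges. Hence the left side differs from $\exp(-\theta^2((1-u_n)v_0+u_nv_1)/2)$ by $o(1)$, uniformly in $s_1$ and $s_2$. Also, $u_n$ tends in law to the distance between two independent uniform points of $[0,1]$, which is $U$. Averaging over $s_1$ and $s_2$ gives the stated limit.

Since $v_0\ne v_1$, the fourth moment of the limit is $3\E[V^2]>3(\E[V])^2$, so the limit is not normal. Since $Q_n/n$ is bounded and $\E[U]=1/3$,
\[ \Var(T)/n=\E[Q_n]/n\to\tfrac23v_0+\tfrac13v_1=\tfrac{29}{495}. \]
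Finally, every ordinary unit has $\pi_i(1-\pi_i)=2/9$, and half of them have $y_i=1$. So the minimum in (\ref{eq:DT}) is $(\frac29\cdot\frac14+o(1))\,n$.
\end{proof}

\subsection{Restarting the scan}
In the example, one unit affects the variance of $\Omega(n)$ later rounds. The following variant prevents this. Balancing groups separately and then pooling the leftovers is due to Chauvet \cite{Cha09}, who applied it to given strata. We apply it to random blocks.

\begin{algorithm}[h]
\caption{$\textsc{BlockCube}(\pi,a,L)$}
\begin{algorithmic}[1]
\STATE Cut a uniformly random order $\sigma$ into $B=\lceil n/L\rceil$ consecutive blocks of size at most $L$.
\STATE Run lines 2--7 of \Cube\ on each block in the order $\sigma$, with an initially empty window and independent coins.
\STATE Run \Cube\ on the units that are still fractional, starting from their current values.
\end{algorithmic}
\end{algorithm}

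Every step preserves the means and the balancing equations, and the only landing changes at most $m$ coordinates. So (A1) and (A2) hold. For fixed $m$, the running time is linear in $n$.

\begin{theorem}\label{thm:block}
Consider any sequence of populations with $|y_i|\le1$, and suppose $m^2=o(L)$ and $mL=o(\sqrt n)$. If $\Var(T)=\Omega(n)$ under \textsc{BlockCube}, then $T/\sqrt{\Var(T)}$ tends in law to a standard normal. A suitable $L$ exists whenever $m=o(n^{1/6})$.
\end{theorem}
\begin{proof}
Write $T=\sum_bT_b+R$, where $T_b$ is the contribution of block $b$ in line 2, and $R$ is that of line 3. At most $mB$ units enter line 3. By Lemma~\ref{lem:var},
\[ \E[R^2]\le(m+1)mB/4=O(m^2n/L)=o(n). \]

Given $\sigma$, the $T_b$ are independent, have mean zero, and satisfy $|T_b|\le L$. Their conditional variances $V_b$ depend only on the ordered contents of their own blocks. By Lemma~\ref{lem:var}, $V_b\le(m+1)L/4$. Put $V=\sum_bV_b$. Since $R$ has mean zero given the results of line 2,
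\[ \E[V]=\Var(T)-\E[R^2]=(1-o(1))\Var(T). \]

Exchanging two entries of $\sigma$ alters at most two blocks, so it changes $V$ by at most $(m+1)L/2$. Reveal $\sigma(1),\sigma(2),\dots$ in turn. The completions of two possible values of the next entry are matched by a single exchange. Hence the Doob martingale of $V$ has increments bounded by $(m+1)L/2$, and
\[ \Var(V)\le n(m+1)^2L^2/4=o(n^2). \]
It follows that $V/\Var(T)\to1$ in probability.

Given $\sigma$, we have $\sum_b\E|T_b|^3\le LV$. By the Berry--Esseen theorem, the conditional distribution function of $\sum_bT_b/\sqrt V$ is uniformly within $O(L/\sqrt V)$ of the standard normal one. This error tends to zero in probability. Since $R/\sqrt n\to0$ in probability, Slutsky's lemma gives the result. For the last statement, take $L=\lceil m^{1/2}n^{1/4}\rceil$.
\end{proof}

\section{Discussion}
We close with the limits of these results.

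Theorem~\ref{thm:main} covers windowed implementations with a random order. The original description in \cite{DT04} allows any kernel direction. The example after Conjecture~\ref{conj} shows that the conjecture fails in that generality, but other natural choices of direction may well satisfy it.

The population of Theorem~\ref{thm:mix} is not i.i.d., and its departure from normality is numerically small. We do not know whether the unmodified algorithm is asymptotically normal for every i.i.d.\ population with nonlinear outcomes. That would require an ergodic theorem for the fractional values in the window, which Lemma~\ref{lem:short} does not provide. Also, Theorem~\ref{thm:block} normalizes by the true variance, and we have not addressed how to estimate it.

Finally, Claim~\ref{cl:dim} relies on sparse covariates. For Gaussian covariates, we suspect that the constant in Theorem~\ref{thm:main} can be made polynomial in $m$.

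\appendix
\section{Proofs: Limits of near-independence}\label{app:limits}
\begin{proof}[Proof of Claim~\ref{cl:heavy}]
Let $a_i=a_j=2\sqrt n$, and let all other covariates be $1$. By (B3),
\[ 2\sqrt n\,(x_i^n+x_j^n-1)=-\sum_{l\ne i,j}(x_l^n-1/2). \]
By Lemma~\ref{lem:var}, the right side has second moment at most $n/2$. Hence $\E|x_i^n+x_j^n-1|\le1/\sqrt8$.

At least one of $x_i^n$ and $x_j^n$ is integral. So after the landing, $X_i=X_j$ holds with conditional probability exactly $|x_i^n+x_j^n-1|$. Under independence it would hold with probability $1/2$. Thus $\dep(\{i,j\})\ge1/2-1/\sqrt8>1/7$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:dim}]
For each $g\in[m]$, take $N$ units of \emph{type $g$}, with covariate $e_g$. Add two units $i,j$ with covariate $(1,\dots,1)$. Call the order \emph{bad} if some prefix contains an odd number of units of every type.

Suppose the order is not bad. We check by induction, until both $i$ and $j$ have arrived, that all values in the window are $1/2$, and that the window contains a unit of type $g$ exactly when an odd number of them have arrived. Indeed, some type is always missing from the window, so the all-ones vector takes part in no dependency. The only possible dependency is between two units of the same type, and \textsc{Step} fixes both. When the later of $i$ and $j$ arrives, the only dependency is between these two, and \textsc{Step} gives them opposite values. So $X_i\ne X_j$.

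It remains to bound the probability of a bad order. For $1\le s\le mN$, the first $s$ typed units form a uniformly random $s$-subset of the typed units. This subset can be generated by including each typed unit independently with probability $p=s/(mN)$, and conditioning on the total being $s$. Since $s$ is a mode of the total, the condition has probability at least $1/(mN+1)$.

Before conditioning, the $m$ counts are independent. As $N$ is even, each is odd with probability $(1-(1-2p)^N)/2\le1/2$. A union bound over $s$ shows that the order is bad with probability at most $mN(mN+1)2^{-m}\le n^22^{-m}$. Hence $\Pr[X_i\ne X_j]\ge1-n^22^{-m}$, and the claim follows.
\end{proof}

\section{Proofs: The two stationary variances}\label{app:chain}
\begin{proof}[Proof of Claim~\ref{cl:chain}]
On $C_0$, the empty state can be reached from every state. On $C_1$, the state with $c=1/2$ and outcome $1$ can be reached from every state. So each chain has a unique stationary law. The value $c$ performs a simple random walk on a cycle of length three, so it is uniform under that law.

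Let $f(c)$ be the stationary probability that the unit in the window has outcome $1$, given its value $c$. Each value is entered equally often through the two kinds of arrival. By (\ref{eq:nu}), the mean variance of a round that starts at $c>0$ is
\[ \psi(c)=\tfrac12\,(1-f(c))\,\nu(c,\tfrac13)+\tfrac12\,f(c)\,\nu(c,\tfrac23), \]
and $\psi(0)=0$.

On $C_0$, rule (\ref{eq:keep}) gives
\[ f(\tfrac13)=\tfrac12+\tfrac12\cdot\tfrac12f(\tfrac23),\qquad f(\tfrac23)=\tfrac12\big(\tfrac12f(\tfrac13)+\tfrac12\big). \]
So $f(\frac13)=\frac35$ and $f(\frac23)=\frac25$. Then
\[ \psi(\tfrac13)=\psi(\tfrac23)=\tfrac12\big(\tfrac25\cdot\tfrac19+\tfrac35\cdot\tfrac29\big)=\tfrac4{45},\qquad v_0=\tfrac13\cdot\tfrac8{45}=\tfrac8{135}. \]

On $C_1$, the same rule gives
\begin{align*}
f(\tfrac16)&=\tfrac12\big(\tfrac15f(\tfrac56)+\tfrac45\big)+\tfrac12\cdot\tfrac35f(\tfrac12),\\
f(\tfrac12)&=\tfrac12\big(\tfrac13f(\tfrac16)+\tfrac23\big)+\tfrac12\cdot\tfrac13f(\tfrac56),\\
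f(\tfrac56)&=\tfrac12\big(\tfrac35f(\tfrac12)+\tfrac25\big)+\tfrac12\cdot\tfrac15f(\tfrac16).
\end{align*}
The unique solution is $f(\frac16)=\frac{13}{22}$, $f(\frac12)=\frac12$, $f(\frac56)=\frac9{22}$. Then
\[ \psi(\tfrac16)=\psi(\tfrac56)=\tfrac12\big(\tfrac9{22}\cdot\tfrac1{18}+\tfrac{13}{22}\cdot\tfrac19\big)=\tfrac{35}{792},\qquad\psi(\tfrac12)=\tfrac1{12}, \]
and so $v_1=\frac13\big(\frac{70}{792}+\frac1{12}\big)=\frac{17}{297}$.
\end{proof}

\end{document}
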